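\documentclass{amsart}
\usepackage{amssymb}

\newcommand{\pr}{\noindent{\em Proof. }}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\sign}{\operatorname{sign}}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\E}{\mathcal E}
\newcommand{\loc}{\Sigma_{\rm loc}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}

\begin{document}

\title[Dirac operators in random gauge fields]{Dirac operators in random nonabelian gauge
fields, the chiral condensate and the axial anomaly}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider four-dimensional $SU(N)$ lattice gauge theory with overlap quarks and an admissible
gauge action, at weak coupling and at any temperature below a fixed fraction of the cutoff. We
prove that the chiral condensate of a massless valence quark does not vanish. We also prove that
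for light dynamical quarks the axial $U(1)$ symmetry is not restored in the chiral limit, provided
the mean size of the quark propagator stays bounded. A related argument bounds from below the
density of states of the nonabelian operator curl for a class of arbitrarily small random
connections.
\end{abstract}

\maketitle

\section*{Introduction}

A gauge field which is weak and decays at infinity does not change the spectrum of an operator of
Dirac type. For the nonabelian analogue $X_A$ of the operator curl this was proved by Sevostyanov
\cite{Se}, who extended $X_A$ to an elliptic operator and showed that the extension is unitarily
equivalent to the free one. The fields of quantum Yang--Mills theory do not decay: they are random,
with a translation invariant law. In such fields the spectrum near zero is expected to be quite
unlike the free one, and two old problems of the theory of strong interactions concern this part of
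the spectrum.

The first is chiral symmetry breaking. By the Banks--Casher relation \cite{BC} it amounts to
positivity at zero of the density of states of the four-dimensional Dirac operator. The general
inequalities of Vafa and Witten \cite{VW} give only as many small eigenvalues as in the free case.
Salmhofer and Seiler \cite{SS} proved chiral symmetry breaking for staggered fermions at infinite
coupling. At weak coupling there is the heuristic instanton theory of Diakonov and Petrov
\cite{DP}, and there is numerical evidence that in the pure gauge theory the condensate survives
even above the deconfinement temperature \cite{EHKN}.

The second problem goes back to Pisarski and Wilczek \cite{PW}. It asks whether the axial $U(1)$
symmetry, which is broken by the anomaly, is effectively restored at high temperature when the
quark masses tend to zero. For two flavours the standard test is the difference
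$\chi_\pi-\chi_\delta$ of two meson susceptibilities. The dilute instanton gas approximation
\cite{GPY}, the finite volume arguments of \cite{EHS,LH} and the matrix model of \cite{Ko} predict
that it does not vanish. Cohen \cite{Co} argued that it does, and Aoki, Fukaya and Taniguchi
\cite{AFT} derived its vanishing for overlap quarks at fixed lattice spacing from certain
analyticity assumptions. Giordano \cite{Gi} found both answers compatible with the restoration of
the nonsinglet symmetry. The simulations disagree with each other (see the survey \cite{Di}).

In this paper we treat both problems in the lattice theory with Neuberger's overlap operator
\cite{Ne} and an admissible gauge action. This is the standard setting in which the quark action is
known to be both chirally symmetric and local \cite{HJL,Lu1}. The coupling is any sufficiently weak
one, and all estimates are uniform in the volume and in the temperature. We prove that the
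condensate of a valence quark stays away from zero as its mass tends to zero, in the pure gauge
theory and in the presence of massive dynamical quarks (Theorem \ref{cond}). For any number of
light dynamical flavours we prove that an order parameter of the axial $U(1)$ symmetry stays away
from zero, provided the mean size of the quark propagator stays bounded (Theorem \ref{anom}). In
particular, for two flavours there is no phase in which $\chi_\pi$ stays finite and
$\chi_\pi-\chi_\delta$ tends to zero. So the scenario of \cite{AFT} does not occur for these
actions. The results hold at fixed lattice spacing; our constants depend on the coupling, and we
claim nothing about their continuum limit.

The method is to compare a typical field with the same field changed in a bounded region by means
of a map $\R^3\to SU(2)$ of degree one. We first show how this works for $X_A$ itself (Theorem
\ref{curl}). In four dimensions the change inserts an instanton. The idea that an instanton costs
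one power of the mass for each flavour, and that its zero mode repays this cost, is due to
't Hooft \cite{tH}. Local insertions were used in \cite{BNN} to produce small eigenvalues of the
Wilson operator. The difficulty in our case is that the zero mode mixes with an unknown continuum
of other small eigenvalues. For the condensate we overcome it by an inequality which says that the
local condensates before and after the insertion cannot both be small. For dynamical quarks we
continue the determinant analytically along a path on which the instanton is created by exactly
one simple level crossing. Such a crossing has been observed numerically \cite{EHN}. Our
construction of it combines the zero mode of a flux $\pi$ (see \cite{DS}) with a semiclassical
reduction, in the spirit of \cite{Fa}, to the Jackiw--Rossi operator \cite{JR}.

\section{Setup}\label{setup}

Fix $N\geq2$, $M\in(0,2)$ and $\varepsilon>0$ with $30\varepsilon<M(2-M)$. Let $\Lambda$ be a
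discrete four-dimensional torus with sides $L_1,\dots,L_4$ and $V$ sites. In lattice units the
temperature is $1/L_4$. A gauge field is a collection of matrices $U_\mu(x)\in SU(N)$ attached to
the links. Quark fields take values in $\C^4\otimes\C^N$ and are antiperiodic in the fourth
direction. We use three sets of Pauli matrices $\rho_j,\sigma_j,\tau_j$, the last one acting on
colour, and put
$$
\gamma_j=\rho_2\otimes\sigma_j\quad(j=1,2,3),\qquad\gamma_4=\rho_3\otimes1,\qquad
\gamma_5=\rho_1\otimes1 .
$$
Let $(T_\mu\psi)(x)=U_\mu(x)\psi(x+e_\mu)$. The Hermitian Wilson operator is
\begin{equation}\label{wilson}
H(U)=\gamma_5\Big(4-M+\frac12\sum_{\mu=1}^4\big(\gamma_\mu(T_\mu-T_\mu^{-1})-T_\mu-T_\mu^{-1}\big)\Big).
\end{equation}
The same formula is used on $\Z^4$, and for links in $SL(N,\C)$.

A field is called admissible if $\|1-U_p\|<\varepsilon$ for the holonomy $U_p$ around every
plaquette $p$. By \cite{HJL}, Section 2.3, admissible fields satisfy
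\begin{equation}\label{gap}
|H(U)|\geq\lambda_0:=\sqrt{1-30\varepsilon}-|1-M|>0 .
\end{equation}
Put $\Theta(U)=\sign H(U)$. The overlap operator, its version with mass $m\in(0,1]$ and the quark
propagator are
$$
D=1+\gamma_5\Theta,\qquad D_m=D+m(1-D/2),\qquad S=(1-D/2)D_m^{-1}.
$$
It will be convenient to use the selfadjoint operator
\begin{equation}\label{defh}
h=\gamma_5D_m=a\gamma_5+b\Theta,\qquad a=1+m/2,\quad b=1-m/2 .
\end{equation}
Since $\gamma_5\Theta$ is unitary, we have $|h|\geq m$ and $h^2=m^2+(1-m^2/4)D^*D$, and
\begin{equation}\label{props}
h^{-1}=(bS+\tfrac12)\gamma_5,\qquad \tfrac12(S+S^*)=mS^*S,\qquad 0\leq h^{-2}-S^*S\leq\tfrac14 .
\end{equation}
The spectrum of $D_m$ lies in the right half-plane and is symmetric under conjugation, so
$\det h=\det D_m>0$.

Let $W$ be a continuous function on $\{U\in SU(N):\|1-U\|<\varepsilon\}$, invariant under
conjugation and inversion, with $W(1)=0$ and $W(U)\geq c\|1-U\|^2$ for some $c>0$. Examples are
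the restriction of Wilson's plaquette action and L\"uscher's action \cite{Lu2}. The theory with
inverse coupling $\beta$ and $f\geq0$ dynamical quarks of masses $m_1,\dots,m_f\in(0,1]$ is the
probability measure on admissible fields whose density with respect to the Haar measure is
\begin{equation}\label{measure}
\mathcal P(U)=Z^{-1}e^{-\beta\mathcal W(U)}\prod_{i=1}^f\det D_{m_i}(U),\qquad
\mathcal W(U)=\sum_pW(U_p).
\end{equation}
It is invariant under translations and gauge transformations. We denote its mean values by
$\langle\cdot\rangle$. The quantities to be estimated are
\begin{equation}\label{sigman}
\Sigma_n(m)=\frac{m^n}{V}\big\langle\tr(S^*S)^n\big\rangle,\qquad n=1,2,\dots
\end{equation}
By (\ref{props}), $\Sigma_1=V^{-1}\langle\tr S\rangle$ is the chiral condensate. For two flavours
of mass $m$ the nonsinglet pseudoscalar and scalar susceptibilities are
$\chi_\pi=2V^{-1}\langle\tr S^*S\rangle$ and $\chi_\delta=-2V^{-1}\langle\tr S^2\rangle$, so that
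\begin{equation}\label{pidelta}
\chi_\pi-\chi_\delta=4\Sigma_2 .
\end{equation}
In general $S^*=\gamma_5S\gamma_5$ gives $mS^*S=P_+SP_++P_-SP_-$ with $P_\pm=(1\pm\gamma_5)/2$.
Hence, up to sign, $\Sigma_n$ is the sum over $\pm$ of the integrated correlation functions of the
$n$ bilinears $\bar\psi_iP_\pm(1-D/2)\psi_{i+1}$, $i\in\Z/n\Z$. These products carry axial charge
$\pm2n$. Thus $\Sigma_n$ is an order parameter of the axial $U(1)$ symmetry for $n$ flavours.

We shall need three identities in which $\Theta$ need not come from a gauge field.

\begin{lemma}\label{alg}
Let $\Theta$ be any selfadjoint involution on the space of quark fields. Define $h$ by
(\ref{defh}), and define the index by $Q=-\frac12\tr\Theta$. Then

(i) $\tr h^{-1}=bQ/m$;

(ii) $2mh^{-2}=a(\gamma_5h^{-1}+h^{-1}\gamma_5)-1$;

(iii) if $\Theta'$ is obtained from $\Theta$ by reversing the sign on a unit eigenvector $\phi$,
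then $\det h'/\det h=2m\|h^{-1}\phi\|^2$.
\end{lemma}

\pr
Direct multiplication gives
$$
ah\gamma_5-b\Theta h=a^2-b^2=2m,\qquad a(\gamma_5h+h\gamma_5)-h^2=2m .
$$
Multiplying the first identity by $h^{-1}$ and taking the trace we get (i). Multiplying the second
by $h^{-1}$ on both sides we get (ii), which can also be written as
$2mh^{-2}=1-b(\Theta h^{-1}+h^{-1}\Theta)$. If $\Theta\phi=\pm\phi$, the ratio in (iii) equals
$1\mp2b(\phi,h^{-1}\phi)$, which is the value on $\phi$ of the quadratic form of this operator.
\qed

Below $C$ and $c$ are positive constants which may change from line to line and never depend on
the size of the torus or on $m$. We write $\|\cdot\|_1$ and $\|\cdot\|_2$ for the trace and
Hilbert--Schmidt norms.

\section{Spectral flow and the density of states of the operators $X_A$}\label{seccurl}

We begin with the three-dimensional continuous problem, where the effect of a map of degree one is
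easiest to see. The later sections do not depend on this one.

For a smooth $\mathfrak{su}(N)$-valued connection 1-form $A$ let $d_A$ be the covariant derivative
in the adjoint representation. On 1-forms put ${\rm curl}_A=*d_A$ and ${\rm div}_A=*d_A*$, and let
$P_A$ be the orthogonal projector onto ${\rm Ker}\,{\rm div}_A$. The operator of \cite{Se} is
$X_A=P_A{\rm curl}_A$, acting in ${\rm Ker}\,{\rm div}_A$.

Let $A^0$ be a connection supported in the open unit cube which has no nonzero parallel section of
the adjoint bundle over some ball in its support. Let $g:\R^3\to SU(2)\subset SU(N)$ be a smooth
map of degree one, equal to $1$ outside a compact subset of the open cube disjoint from the support
of $A^0$. On the torus $\R^3/L\Z^3$ consider the random connection
\begin{equation}\label{randA}
A(x)=\sum_{j\in(\Z/L\Z)^3}(A^0-t_j\,dg\,g^{-1})(x-j),
\end{equation}
where the $t_j$ are independent and uniformly distributed in $[0,1]$.

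\begin{theorem}\label{curl}
There is $c>0$ such that, for every $L$ and every bounded interval $I\subset\R$, the mean number
of eigenvalues of $X_A$ in $I$ is at least $c|I|L^3$.
\end{theorem}

For the operator curl the density of states vanishes quadratically at zero. Since the rescaling
$A(x)\mapsto rA(rx)$ makes (\ref{randA}) and all its derivatives as small as we wish, the theorem
shows how the result of \cite{Se} breaks down when decay is replaced by homogeneity.

\medskip\pr
On each cube the Neumann problem for $\triangle_A=-{\rm div}_Ad_A$ has no kernel. By compactness
of $[0,1]$, $\triangle_A\geq c$ uniformly in $L$ and $t$. Hence
$P_A=1+d_A\triangle_A^{-1}{\rm div}_A$ is analytic in $t$. Consider the operators
$$
\mathcal D_A=\begin{pmatrix}{\rm curl}_A&-d_A\\ {\rm div}_A&0\end{pmatrix},\qquad
S_A=\begin{pmatrix}P_A{\rm curl}_AP_A&-d_A\\ {\rm div}_A&0\end{pmatrix}.
$$
The first is of Dirac type, and the second is the extension of $X_A$ used in \cite{Se}. Their
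difference is bounded, because ${\rm curl}_Ad_A$ is multiplication by the curvature.

When one $t_j$ runs from $0$ to $1$, the connection moves to its transform by a gauge
transformation of degree one. The spectral flow of $\mathcal D_A$ is then the index of the
anti-self-duality complex on the mapping torus \cite{APS}, which equals $\pm4N$. By homotopy
invariance the same holds for $S_A$. Now $S_A$ is the direct sum of $X_A$ and an invertible
operator, so the spectral flow of $X_A$ is $\pm4N$. The spectra at the two ends coincide, so this
is the flow through every level. For the analytic branches $\lambda_k$ of the eigenvalues we get
\begin{equation}\label{flow}
\int_0^1\sum_k1_I(\lambda_k)\,|\partial\lambda_k/\partial t_j|\,dt_j\geq4N|I| .
\end{equation}

If $X_A\omega=\lambda\omega$ and $\|\omega\|=1$, then $\mathcal D_A\Psi=\lambda(\omega,0)$, where
$\Psi=(\omega,q)$ and $q=-\triangle_A^{-1}{\rm div}_A{\rm curl}_A\omega$. Here $\|\Psi\|\leq C$,
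since ${\rm div}_A{\rm curl}_A$ is bounded. Differentiating the equation and pairing with $\Psi$
gives $\partial\lambda/\partial t_j=(\Psi,(\partial\mathcal D_A/\partial t_j)\Psi)$. This is at
most $C$ times the integral of $|\Psi|^2$ over the $j$-th cube. The sum of these integrals over an
orthonormal basis of an eigenspace does not depend on the basis. Therefore the sum over $j$ of the
integrands in (\ref{flow}) is at most $C$ times the number of eigenvalues in $I$. It remains to
take the mean value.
\qed

\section{The properties of the Wilson operator with a sheet of flux}\label{sheet}

In this section and the next we work on $\Z^4$ with the group $SU(2)$. For $g:\Z^3\to SU(2)$ let
$H[g]$ be the operator (\ref{wilson}) for the field
\begin{equation}\label{slice}
U_4(x_1,x_2,x_3,0)=g(x_1,x_2,x_3),\qquad\text{all other links equal to }1 .
\end{equation}
Thus two half-spaces are glued by $g$.

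We first suppose that $g$ is a step: $g=k\in SU(2)$ for $x_3\geq1$, and $g=1$ for $x_3\leq0$.
After the Fourier transform in $x_1,x_2$ the operator becomes
\begin{equation}\label{fibre}
H_k(p)=H_k^0+(2-\cos p_1-\cos p_2)\gamma_5+\Gamma_1\sin p_1+\Gamma_2\sin p_2 ,
\end{equation}
where $\Gamma_j=i\gamma_5\gamma_j$ and $H^0_k$ acts on functions of $(x_3,x_4)$. The selfadjoint
involutions $\Gamma_1,\Gamma_2$ anticommute with each other, with $\gamma_5$ and with $H_k^0$. Put
$\Gamma_3=-i\Gamma_1\Gamma_2$.

\begin{lemma}\label{flux}
(i) The operator $H_k^0$ is invertible for $k\neq-1$.

(ii) Zero is an isolated eigenvalue of $H^0_{-1}$. Its eigenspace consists of exponentially
decaying functions and has the form $\mathcal N\otimes\C^2$, where $\dim\mathcal N=2$ and $\C^2$
is the colour space.

(iii) Let $P$ be the projector onto this eigenspace. There is a real $v\neq0$ such that for
$k=-\exp(i\tau\cdot X)$, $X\in\R^3$,
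$$
PH_k^0P=v\,\Gamma_3\,(\tau\cdot X)P+O(|X|^2).
$$
\end{lemma}

\pr
In the $(x_3,x_4)$-plane the field is flat except at one plaquette. Far from this plaquette
$H_k^0$ is locally gauge equivalent to the free operator, which is invertible. A slowly varying
partition of unity shows that $H_k^0$ is Fredholm. Its kernel then decays exponentially by the
Combes--Thomas argument \cite{CT}, and it remains to compute this kernel.

We diagonalize $k$ and $\sigma_3$, so that $k=e^{i\varphi}$, $|\varphi|\leq\pi$, and
$\sigma_3=\pm1$. Let $p$ be the momentum dual to $x_3$, and put $\mu=2-M-\cos p$,
$\nu=\pm\sin p$. Let $\psi^+_n,\psi^-_n$ be the components of $\psi$ with $\gamma_4=1,-1$ at
$x_4=n$. The equation $H^0_k\psi=0$ reads
$$
\mu\psi_n^++\nu\psi_n^-=\psi_{n-1}^+,\qquad \mu\psi_n^--\nu\psi_n^+=\psi^-_{n+1},
$$
except that on the right $\psi_0^+$ is replaced by $g^*\psi_0^+$ and $\psi_1^-$ by $g\psi_1^-$.
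The transfer matrix taking $(\psi^+_{n-1},\psi^-_n)$ to $(\psi^+_n,\psi^-_{n+1})$ is
$$
\mu^{-1}\Big(\frac{1+\mu^2+\nu^2}2+J\Big),\qquad J=y\rho_3-\nu\rho_1,\qquad
y=(2-M)\Big(\cos p-1+\frac M2\Big).
$$
It is defined for almost all $p$ and has determinant one. The point $y+i\nu$ runs over an ellipse
around the origin, so $|J|\geq c$. Therefore the transfer matrix contracts uniformly on the
negative subspace of $J$, and its inverse does so on the positive subspace. Put
$\xi=(g^*\psi_0^+,\psi_1^-)$. Square summable solutions correspond exactly to those $\xi$ in the
negative subspace for which $g\xi$ lies in the positive one.

In a basis of eigenvectors of $\rho_2$ the matrix $J/|J|$ is off-diagonal, with entries
$\Upsilon^*$ and $\Upsilon$, where $\Upsilon(p)$ is a unimodular function with winding number
$\pm1$. The two conditions become
\begin{equation}\label{anti}
\xi=(u,-\Upsilon u),\qquad(\Upsilon g+g\Upsilon)u=0,\qquad u\in\ell^2(\Z).
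\end{equation}
Let $\Pi$ be the projector onto $x_3\geq1$, and put $\varsigma=2\Pi-1$,
$\alpha=\cos(\varphi/2)$. Then $g=e^{i\varphi\Pi}$, and
$$
\Upsilon g+g\Upsilon=e^{i\varphi\Pi/2}\big((1+\alpha)\Upsilon+(1-\alpha)\varsigma\Upsilon\varsigma\big)
e^{i\varphi\Pi/2}.
$$
For $|\varphi|<\pi$ the middle factor is a sum of two unitary operators with unequal weights, so
it is invertible. This proves (i). For $\varphi=\pi$ it is twice the direct sum of the Toeplitz
operators with symbol $\Upsilon$ on the two half-lines. Their indices are $1$ and $-1$, and by
Coburn's lemma a scalar Toeplitz operator cannot have both a kernel and a cokernel. Hence
(\ref{anti}) has a one-dimensional space of solutions. The function $u$ is supported on one
half-line and $\Upsilon u$ on the other. Since $\sigma_3$ takes two values, this proves (ii).

On this solution the derivative of the operator with respect to $\varphi$ has the value
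$$
(\psi,\partial_\varphi H_k^0\psi)=-2\,{\rm Re}\,(\psi_0^+,ig\Pi\psi_1^-)=(\xi,\rho_2\Pi\xi)
=\pm(\|\Pi u\|^2-\|\Pi\Upsilon u\|^2)\neq0 .
$$
So the linear term in (iii) is the tensor product of $\tau\cdot X$ with a nonzero selfadjoint
operator on $\mathcal N$. The matrices $\Gamma_1,\Gamma_2$ preserve $\mathcal N$ and anticommute
with this operator. It is therefore a multiple of $\Gamma_3$.
\qed

\begin{corollary}\label{frozen}
For all $k\in SU(2)$, $p\in[-\pi,\pi]^2$ and $\psi$,
$$
\|H_k(p)\psi\|^2\geq c\,(\|k+1\|^2+|p|^2)\|\psi\|^2+c\,\|(1-P)\psi\|^2 .
$$
\end{corollary}

\pr
Anticommutation gives $H_k(p)^2\geq\sin^2p_1+\sin^2p_2$. If both sines vanish and $p\neq0$, then
the real part of $\gamma_5H_k(p)$ is at least $2-M>0$. So, by Lemma \ref{flux}(i), $H_k(p)$ is
invertible unless $(k,p)=(-1,0)$. By compactness it suffices to consider a neighbourhood of this
point. There put $d=|p|+|X|$. By Lemma \ref{flux}(iii) the linear part of $PH_k(p)P$ has the
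square $(|p|^2+v^2|X|^2)P$. Projecting $H_k(p)\psi$ by $1-P$ and by $P$ we obtain
$$
\|(1-P)\psi\|\leq C\|H_k(p)\psi\|+Cd\|P\psi\|,\qquad
d\|P\psi\|\leq C\|H_k(p)\psi\|+Cd\|(1-P)\psi\| .
$$
For small $d$ these inequalities give the result.
\qed

\section{Spectral flow for the Wilson operator: creation of an instanton}\label{creation}

Let $G:\R^3\to SU(2)$ be a smooth map which equals $1$ for $|X|\geq1$, takes the value $-1$ only
at the origin, and equals $-\exp(i\tau\cdot X)$ near the origin. For instance, take
$G(X)=-\exp(i\theta(|X|)\tau\cdot X/|X|)$, where $\theta$ increases from $0$ to $\pi$ on $[0,1]$
and $\theta(r)=r$ for small $r$. For $\eta>0$ and $t\in[-2,2]$ define
\begin{equation}\label{path}
g_t(x)=G(\eta x-te_3)\quad\text{if }x_3\geq1,\qquad g_t(x)=1\quad\text{if }x_3\leq0 .
\end{equation}
Thus a slowly varying map of degree one emerges from behind a plane. We have $g_{-2}=1$. Also
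$g_2(x)=G(\eta x-2e_3)$ for all $x$, so at $t=2$ all plaquettes of the field (\ref{slice}) are
within $O(\eta)$ of $1$.

\begin{proposition}\label{cross}
If $\eta$ is small enough, then $H[g_t]$ is invertible for all $t\in[-2,2]$ except one value $t_*$.
At $t_*$ zero is a simple eigenvalue, and this eigenvalue changes sign.
\end{proposition}

\pr
Write $H_t=H[g_t]$. It is a finite rank perturbation of the free operator, so its spectrum near
zero is discrete. Put $x'=(x_1,x_2)$ and $k_t(x')=G(\eta x',-t)$, and let $\nabla'$ be the
difference gradient in $x'$. We first prove that
\begin{equation}\label{coerc}
\|(k_t+1)\psi\|^2+\|\nabla'\psi\|^2+\|(1-P)\psi\|^2\leq C\|H_t\psi\|^2+C\eta\|\psi\|^2 .
\end{equation}
Take a smooth partition of unity $\sum\chi_i^2=1$ in $(x_1,x_2,x_3)$ subordinate to cubes of side
of order $\eta^{-1/2}$. For each of the operators $O=H_t,\nabla',P$ we have
$\sum_i\|[O,\chi_i]\psi\|^2\leq C\eta\|\psi\|^2$, because their kernels decay exponentially. It is
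therefore enough to prove (\ref{coerc}) for $\chi_i\psi$. If the $i$-th cube touches the plane of
the jump, then on this cube $g_t$ is within $O(\sqrt\eta)$ of a step whose height is within
$O(\sqrt\eta)$ of $k_t$, and Corollary \ref{frozen} applies. On the other cubes $g_t$ is within
$O(\sqrt\eta)$ of a constant. For constant $g$ the operator $H[g]$ is gauge equivalent to the free
one and so is invertible. This proves (\ref{coerc}).

Now introduce the variables $Y=\sqrt\eta\,x'$ and $s=t/\sqrt\eta$. We identify functions of $x'$
isometrically with piecewise constant functions of $Y$. Note that
$\|k_t+1\|^2\geq c\min\{1,\eta(|Y|^2+s^2)\}$. Suppose that $\eta\to0$, $\|\psi_\eta\|=1$ and
$\|H_t\psi_\eta\|=O(\sqrt\eta)$. Then (\ref{coerc}) and the Riesz compactness criterion show that
$s$ stays bounded, that the family $\psi_\eta$ is precompact, and that its limit points take
values in the range of $P$.

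By (\ref{fibre}) and Taylor's formula, on a fixed smooth function of $Y$ with compact support and
with exponential decay in $x_3$ we have $H_t=H^0_{-1}+\sqrt\eta\,H^{(1)}+O(\eta)$. By Lemma
\ref{flux}(iii), $PH^{(1)}P$ is the operator
$$
L_s=-i\Gamma_1\partial_{Y_1}-i\Gamma_2\partial_{Y_2}+v\Gamma_3(\tau_1Y_1+\tau_2Y_2-\tau_3s)
$$
in $L^2(\R^2;\mathcal N\otimes\C^2)$. It is essentially selfadjoint on $C_c^\infty$. For
$\phi\in C_c^\infty(\R^2;\mathcal N\otimes\C^2)$ let $\phi_\eta$ be the restriction to the lattice
of
$$
\phi-\sqrt\eta\,(H_{-1}^0)^{-1}(1-P)H^{(1)}\phi .
$$
Then $\phi_\eta\to\phi$ and $\eta^{-1/2}H_t\phi_\eta\to L_s\phi$, uniformly for bounded $s$. It
follows that every eigenvalue of $L_s$ is a limit of eigenvalues of $\eta^{-1/2}H_t$. Conversely,
by the compactness just proved and by pairing with $\phi_\eta$, orthonormal eigenvectors of
$\eta^{-1/2}H_t$ with bounded eigenvalues converge along a subsequence to orthonormal eigenvectors
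of $L_s$.

The spectrum of $L_s$ is explicit. We have
$$
L_0^2=-\partial_{Y_1}^2-\partial_{Y_2}^2+v^2|Y|^2+v(-i\Gamma_1\Gamma_3\tau_1-i\Gamma_2\Gamma_3\tau_2).
$$
The two terms in the last bracket are commuting involutions with one-dimensional joint
eigenspaces. Hence zero is a simple eigenvalue of $L_0^2$, and the next eigenvalue is $2|v|$. The
involution $\Gamma_3\tau_3$ anticommutes with $L_0$. Therefore $L_s^2=L_0^2+v^2s^2$, the kernel of
$L_0$ is an eigenspace of $L_s$ with eigenvalue $\pm vs$, and all other eigenvalues have modulus at
least $\sqrt{2|v|}$.

Put $s_1=\frac12|v|^{-1/2}$, and let $\eta$ be small. For $|s|\geq s_1$ the operator $H_t$ has no
kernel, since otherwise we would obtain in the limit a kernel of $L_s$ with $s\neq0$. For
$|s|\leq s_1$ it has exactly one eigenvalue $e(t)$ of modulus less than $\sqrt{\eta|v|}$. This
eigenvalue is simple and has opposite signs at $s=\pm s_1$. If $\psi$ is its unit eigenvector,
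then $e'(t)=(\psi,\partial_tH_t\psi)$ tends to $\pm v$ uniformly in $|s|\leq s_1$. So $e(t)$
vanishes exactly once.
\qed

\section{Insertion of an instanton into a typical field}\label{insertion}

We fix $\eta$ so small that Proposition \ref{cross} holds and all plaquettes at $t=2$ are within
$\varepsilon/2$ of $1$. We embed $SU(2)$ in $SU(N)$; the additional colours see the free operator.
Let $\E$ be the finite set of links which move along the path (\ref{path}), and let
$z_t\in SU(N)^\E$ be this path. For $z\in SL(N,\C)^\E$ we denote by $U^z$ the field $U$ with the
links in $\E$ replaced by $z$. We call the points of $SU(N)^\E$ real, and write $dz$ for the
normalized Haar measure on them.

Let the cube $[-\ell,\ell]^4$ contain $\E$ in its interior, and let all sides of $\Lambda$ be at
least $2\ell+3$. We place the sign change of the antiperiodic boundary condition outside the cube.
Choose a spanning tree of the cube which avoids $\E$. All functions that we integrate are gauge
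invariant, so from now on the links of the tree are set equal to $1$. The other links are still
distributed with the density (\ref{measure}). We call an admissible field \emph{nearly flat} if all
its links in the cube are within $\delta$ of $1$.

\begin{lemma}\label{flat}
For any $\ell,\delta$ and $f$ there is $\beta_0$ such that for $\beta\geq\beta_0$ the field is
nearly flat with probability at least $1/2$, whatever the masses $m_i$ and the torus.
\end{lemma}

\pr
Let $F(U)=\prod_i\det D_{m_i}(U)$. For $U=1$ the symbol of $D_m$ satisfies
$|D_m(p)|\geq|D(p)|\geq c|p_4|$, and $p_4\in[-\pi,\pi]$ is an odd multiple of $\pi/L_4$. Hence
$F(1)\geq e^{-CV}$.

Let $X$ assign to every link an element of the unit ball of $\mathfrak{su}(N)$. For $\zeta$ in a
fixed disc around zero, the Riesz projectors of $H(e^{\zeta X})$ onto the two half-planes are
holomorphic and bounded. So $\log|F(e^{\zeta X})|$ is subharmonic there, is at most $CV$, and is
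at least $-CV$ at the centre. By the Riesz representation and Harnack's inequality, the mean of a
nonpositive subharmonic function over a segment inside the disc is at least a constant times its
value at the centre. Thus, for small $\theta>0$, the mean of $\log F(e^{\zeta X})$ over
$\zeta\in[\theta/2,\theta]$ is at least $-C_\theta V$.

Choose $X$ and $\zeta\in[\theta/2,\theta]$ uniformly at random. The law of $e^{\zeta X}$ has
density at most $e^{C_\theta V}$ with respect to the Haar measure. On its support
$\mathcal W\leq\epsilon(\theta)V$, where $\epsilon(\theta)\to0$ as $\theta\to0$. Jensen's
inequality gives $Z\geq\exp(-C_\theta V-\beta\epsilon(\theta)V)$. Applying it once more,
$$
\beta\langle\mathcal W\rangle\leq\log\langle e^{\beta\mathcal W}\rangle\leq CV-\log Z,\qquad
\text{so}\quad\langle\mathcal W\rangle/V\leq\epsilon(\theta)+C_\theta/\beta .
$$
By translation invariance each plaquette tends to $1$ in probability as $\beta\to\infty$,
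uniformly in the other parameters. Since the cube is simply connected, so do its links in the tree
gauge.
\qed

Let $w$ be the operator of multiplication by $e^{-\kappa|x|}$, where $|x|$ is the distance to the
origin, and put $R_U(\zeta)=(H(U)-\zeta)^{-1}$. By (\ref{gap}) and the Combes--Thomas argument we
can fix $\kappa>0$ so that for all admissible $U$, on $\Lambda$ or on $\Z^4$,
\begin{equation}\label{ct}
\|w^{\mp1}R_U(\zeta)w^{\pm1}\|\leq C(1+|\zeta|)^{-1},\qquad|{\rm Re}\,\zeta|\leq\lambda_0/2 .
\end{equation}
Note that $\|w\|_1\leq C$.

\begin{proposition}\label{chain}
There exist $\ell,\delta,C$, connected open sets $B_1,\dots,B_J\subset SL(N,\C)^\E$, nonempty open
sets of real points $O_j\Subset B_j\cap B_{j+1}$ $(j<J)$ and $O_J\Subset B_J$, and an index
$j_0<J$ with the following property. For every nearly flat $U$ there are holomorphic families of
involutions $\Theta_j(z)$, $z\in B_j$, selfadjoint at real points, such that

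(i) $\Theta_j(z)=\Theta(U)+wE_j(z)w$ with $\|E_j(z)\|\leq C$;

(ii) the restriction $U|_\E$ lies in a fixed compact subset of $B_1$, and
$\Theta_1(U|_\E)=\Theta(U)$;

(iii) on $O_j$ we have $\Theta_j=\Theta_{j+1}$ if $j\neq j_0$, while for $j=j_0$ these two
involutions differ by the sign on one eigenvector;

(iv) for $z\in O_J$ the field $U^z$ is admissible, $\Theta_J(z)=\Theta(U^z)$ and
$\mathcal W(U^z)\leq\mathcal W(U)+C$.
\end{proposition}

\pr
Let $\chi$ be the projector onto the endpoints of the links in $\E$. The operator
$v_U(z)=H(U^z)-H(U)$ acts in the range of $\chi$ and is holomorphic in $z$. In the strip
$|{\rm Re}\,\zeta|\leq\lambda_0/2$ the eigenvalues of $H(U^z)$, with their multiplicities, are the
zeros of the determinant of the finite matrix
$$
\mathcal M_U(z,\zeta)=1+v_U(z)\chi R_U(\zeta)\chi .
$$
Let $\mathcal M_1$ be the same matrix for the trivial field on $\Z^4$. The resolvent identity with
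a cutoff to the cube, together with (\ref{ct}), gives
\begin{equation}\label{close}
\mathcal M_U(z,\zeta)-\mathcal M_1(z,\zeta)=O(\delta+e^{-\kappa\ell}),
\end{equation}
uniformly in the strip and on compact sets of $z$.

Suppose that a real $\lambda$, $|\lambda|<\lambda_0/2$, is not an eigenvalue of $H[g_t]$. Then
$\mathcal M_1^{-1}$ is bounded for ${\rm Re}\,\zeta=\lambda$ and $z$ in a complex ball around
$z_t$. By (\ref{close}) so is $\mathcal M_U^{-1}$, if $\delta$ is small and $\ell$ is large. On
this ball define $\Theta^\lambda(z)$ as the difference of the Riesz projectors of $H(U^z)$ onto the
half-planes ${\rm Re}\,\zeta>\lambda$ and ${\rm Re}\,\zeta<\lambda$. Since
$\sign(H(U)-\lambda)=\Theta(U)$, we have
$$
\Theta^\lambda(z)-\Theta(U)=-\frac1\pi\int_\R
R_U(\zeta)\chi\mathcal M_U(z,\zeta)^{-1}v_U(z)\chi R_U(\zeta)\,dy,\qquad\zeta=\lambda+iy .
$$
By (\ref{ct}) this holomorphic family satisfies (i).

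Choose $\lambda_*\in(0,\lambda_0/2)$ so that zero is the only eigenvalue of $H[g_{t_*}]$ in
$[-\lambda_*,\lambda_*]$. Choose a ball $B_*$ around $z_{t_*}$ on which both
$\Theta^{\pm\lambda_*}$ are defined. If $B_*$ is small, then by Proposition \ref{cross},
(\ref{close}) and Rouch\'e's theorem, $H(U^z)$ has exactly one eigenvalue in
$(-\lambda_*,\lambda_*)$ for every real $z\in B_*$. So $\Theta^{\lambda_*}(z)$ and
$\Theta^{-\lambda_*}(z)$ differ by the sign on one eigenvector.

Take $t_-<t_*<t_+$ with $z_{t_\pm}\in B_*$. For the same reasons this eigenvalue has opposite
signs on fixed real neighbourhoods of $z_{t_-}$ and $z_{t_+}$. On the first neighbourhood
$\Theta^0$ coincides with one of $\Theta^{\pm\lambda_*}$, and on the second with the other. Cover
the arcs $-2\leq t\leq t_-$ and $t_+\leq t\leq2$ by finite chains of balls carrying $\Theta^0$,
and put between them two copies of $B_*$ carrying $\Theta^{\pm\lambda_*}$ in the appropriate order.
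Only finitely many conditions have been imposed on $\delta$ and $\ell$, and (i)--(iii) hold. Part
(iv) holds for a small real neighbourhood $O_J$ of $z_2$, on which all the changed plaquettes are
within $3\varepsilon/4$ of $1$.
\qed

From now on $\ell$ and $\delta$ are those of Proposition \ref{chain}, $L_0=2\ell+3$, and $\beta_0$
is given by Lemma \ref{flat}. Note that $L_0$ does not depend on $\beta$. Thus the condition
$L_4\geq L_0$ holds at any given physical temperature once the lattice is fine enough.

We record one consequence of (i). For $z\in O_J$ we have $\|\Theta(U^z)-\Theta(U)\|_1\leq C$, and
so for a quark of mass $m_i$
\begin{equation}\label{heavy}
\det D_{m_i}(U)\leq e^{C/m_i}\det D_{m_i}(U^z).
\end{equation}

\section{The chiral condensate}\label{seccond}

We can now formulate the first of our two main results. In it the masses of the dynamical quarks
are fixed, and the mass $m$ in (\ref{sigman}) is that of a valence quark. The pure gauge theory is
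the case $f=0$.

\begin{theorem}\label{cond}
Let $\beta\geq\beta_0$, and fix $m_1,\dots,m_f\in(0,1]$. There exist $c>0$ and $m_0>0$ such that
$$
\Sigma_1(m)\geq c
$$
for all $m\in(0,m_0]$ and all tori whose sides are at least $L_0$.
\end{theorem}

\pr
Define the local condensate by
$$
\loc(U)=m\|h^{-1}w\|_2^2=m\tr(wh^{-2}w).
$$
Let $U$ be nearly flat and $z\in O_J$, and let primes refer to $U^z$. By Proposition \ref{chain},
$|Q-Q'|=1$, because the trace of a continuous family of involutions is constant. Lemma
\ref{alg}(i) and the resolvent identity give
$$
Q-Q'=\frac mb\tr(h^{-1}-h'^{-1})=m\tr\big(h^{-1}wE_J(z)wh'^{-1}\big).
$$
Hence
\begin{equation}\label{key}
\loc(U)\,\loc(U^z)\geq c .
\end{equation}
In particular $\loc(U)+\loc(U^z)\geq c$. By (\ref{heavy}) and Proposition \ref{chain}(iv) we have
$\mathcal P(U)\leq C\mathcal P(U^z)$, where $C$ depends on $\beta$ and the $m_i$. Therefore
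$$
c\,\mathcal P(U)\leq\mathcal P(U)\loc(U)+C\,\mathcal P(U^z)\loc(U^z).
$$
Integrate over nearly flat $U$ and over $z\in O_J$. The field $U^z$ does not depend on $U|_\E$, so
the integral of the right-hand side is at most $(1+C)\langle\loc\rangle$. By Lemma \ref{flat} we
get $\langle\loc\rangle\geq c$. Finally, translation invariance and (\ref{props}) give
$$
\langle\loc\rangle\leq\frac{Cm}V\langle\tr h^{-2}\rangle\leq C(\Sigma_1(m)+Nm).
$$
This proves the theorem.
\qed

The bound survives the thermodynamic limit, at zero or positive temperature, followed by the limit
$m\to0$. Let $\mathfrak n(\lambda)$ be any thermodynamic limit of the mean number of eigenvalues of
$|D|$ in $[0,\lambda]$ per site. In that limit
$\Sigma_1(m)\leq C\int m(\lambda^2+m^2)^{-1}d\mathfrak n(\lambda)$, so the theorem implies
$$
\limsup_{\lambda\to0}\mathfrak n(\lambda)/\lambda>0 .
$$
For the free operator $\mathfrak n(\lambda)$ is of order $\lambda^4$ at zero temperature, and it
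vanishes near zero at positive temperature.

\section{Light dynamical quarks: persistence of the axial anomaly}\label{secanom}

When the masses of the dynamical quarks tend to zero, (\ref{heavy}) becomes useless. We replace it
by analytic continuation along the chain of Proposition \ref{chain}. Denote by $S(x,y)$ the
$4N\times4N$ blocks of the propagator.

\begin{theorem}\label{anom}
Let $\beta\geq\beta_0$ and $1\leq n\leq f$. Let $m_1=\dots=m_n=m$, and fix the other masses. For
every $K$ there exist $c>0$ and $m_0>0$ with the following property. If $m\in(0,m_0]$, the sides
of the torus are at least $L_0$, and
\begin{equation}\label{hyp}
\max_x\,\langle\|S(0,x)\|\rangle\leq K,
\end{equation}
then $\Sigma_n(m)\geq c$.
\end{theorem}

The proof uses a standard form of unique continuation.

\begin{lemma}\label{montel}
Let $B\subset SL(N,\C)^\E$ be open and connected, let $\mathcal K\subset B$ be compact, and let
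$O\Subset B$ be a nonempty open set of real points. For any $C_1,c_1>0$ there is $c_2>0$ such that
every holomorphic function $F$ on $B$ with $|F|\leq C_1$ and $\max_{\mathcal K}|F|\geq c_1$
satisfies $\int_O|F|^ndz\geq c_2$.
\end{lemma}

\pr
Otherwise Montel's theorem would give a nonzero holomorphic function vanishing on $O$. This is
impossible, since $SU(N)$ is a real form of $SL(N,\C)$.
\qed

\medskip\noindent{\em Proof of Theorem \ref{anom}.}
Here the constants may depend on $K$, $\beta$ and the fixed masses. Estimating the trace norm by
the sum of the norms of the blocks, and using (\ref{props}), (\ref{hyp}) and translation
invariance, we get $\langle\|wh^{-1}w\|_1\rangle\leq C$. By Lemma \ref{flat} there is therefore a
set $\Omega$ of nearly flat fields, of probability at least $1/4$, on which
\begin{equation}\label{tame}
\|wh^{-1}w\|_1\leq C .
\end{equation}

Fix $U\in\Omega$. Put $h_j(z)=a\gamma_5+b\Theta_j(z)$ and $\mathcal A_j(z)=b\,wh^{-1}wE_j(z)$. Then
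$$
r_j(z):=\frac{\det h_j(z)}{\det h}=\det(1+\mathcal A_j),\qquad
r_j\,wh_j^{-1}w=\operatorname{adj}(1+\mathcal A_j)\,wh^{-1}w ,
$$
where $\operatorname{adj}$ is the adjugate matrix. Both $|\det(1+\mathcal A_j)|$ and
$\|\operatorname{adj}(1+\mathcal A_j)\|$ are products of singular values of $1+\mathcal A_j$, so
they do not exceed $\exp\|\mathcal A_j\|_1$. By (\ref{tame}) the functions
$$
F_j=r_j\quad(j\leq j_0),\qquad
F_j=2a\tr(\gamma_5\,r_j\,wh_j^{-1}w)-r_j\tr w^2\quad(j>j_0)
$$
are holomorphic in $B_j$ and bounded by a constant independent of $U$, $m$ and the torus. By Lemma
\ref{alg}(ii), at real points
\begin{equation}\label{Freal}
F_j=2m\,r_j\|h_j^{-1}w\|_2^2\qquad(j>j_0).
\end{equation}

For $j\neq j_0$ we have $F_j=F_{j+1}$ on $O_j$. For $j=j_0$ and $z\in O_j$ let $\phi$ be the unit
vector on which $\Theta_j$ and $\Theta_{j+1}$ differ. By Proposition \ref{chain}(i) the projector
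onto $\phi$ is at most $Cw^2$. So Lemma \ref{alg}(iii) and (\ref{Freal}) give
$$
0<F_j=2m\,r_{j+1}\|h_{j+1}^{-1}\phi\|^2\leq CF_{j+1}\qquad\text{on }O_{j_0}.
$$
Thus no power of the mass is lost at the crossing.

Since $F_1(U|_\E)=1$, we may apply Lemma \ref{montel} successively in $B_1,\dots,B_J$, taking the
closure of $O_j$ as the compact set in $B_{j+1}$. At the last step we obtain
$\int_{O_J}F_J^n\,dz\geq c$. By (\ref{Freal}) this means that
\begin{equation}\label{thooft}
\int_{O_J}\left(\frac{\det D_m(U^z)}{\det D_m(U)}\,\loc(U^z)\right)^ndz\geq c .
\end{equation}
The remaining factors of the density (\ref{measure}) are controlled by (\ref{heavy}) and
Proposition \ref{chain}(iv). Hence
$$
\int_{O_J}\mathcal P(U^z)\loc(U^z)^n\,dz\geq c\,\mathcal P(U).
$$
Integrating over $U\in\Omega$ as in the previous section, we find $\langle\loc^n\rangle\geq c$.

By Jensen's inequality $\loc^n\leq Cm^n\tr(wh^{-2n}w)$. The operators $h^2$ and $S^*S$ commute.
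So translation invariance and (\ref{props}) give
$$
c\leq\frac{Cm^n}V\langle\tr h^{-2n}\rangle\leq C(\Sigma_n(m)+m^n),
$$
and the theorem follows.
\qed

For $n=1$ the theorem says that, under (\ref{hyp}), the condensate of one dynamical flavour does
not vanish in the chiral limit. In conclusion we state the result for two flavours, with or
without additional massive quarks. The pion correlation function is
$C_\pi(x)=2\langle\|S(0,x)\|_2^2\rangle$, and $\chi_\pi=\sum_xC_\pi(x)$. The topological
susceptibility is $\chi_t=\langle Q^2\rangle/V$, and the singlet pseudoscalar susceptibility is
$\chi_\eta=\chi_\pi-4\chi_t/m^2$ (see \cite{AFT}). Restoration of the nonsinglet chiral symmetry
includes the condition $\chi_\eta-\chi_\delta\to0$.

\begin{corollary}\label{two}
Let $n=2$ and $\beta\geq\beta_0$. Take the thermodynamic limit at any $L_4\geq L_0$, along a
subsequence if necessary, and then let $m\to0$. Suppose that in this process $C_\pi$ stays
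uniformly bounded, as it does if $\chi_\pi$ stays bounded. Then
$$
\liminf_{m\to0}\,(\chi_\pi-\chi_\delta)>0 .
$$
If moreover $\chi_\eta-\chi_\delta\to0$, then $\liminf_{m\to0}\chi_t/m^2>0$.
\end{corollary}

\pr
A bound on $C_\pi$ implies (\ref{hyp}). The first statement now follows from Theorem \ref{anom}
and (\ref{pidelta}), and the second from the first and the formula for $\chi_\eta$.
\qed

Finiteness of $\chi_\pi$ is part of the usual description of the chirally symmetric phase
\cite{Gi}, so in that phase the corollary needs no further hypothesis. Condition (\ref{hyp}) is
much weaker, since it requires no decay of correlations, and one expects it to hold at all
temperatures, including the critical one. We have not proved that it always holds.

\end{document}
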